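\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{ndefn}{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{Observation}[equation]{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Sph}{\mathbf{Sph}}
\newcommand{\MT}{\mathsf{MT}}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Cobordisms of Spheres and Odd Dimensional Moduli Spaces]{Cobordisms of Spheres and the Stable Moduli Space of Odd Dimensional Manifolds}
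\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hebestreit and Perlmutter that the monoid of $(n-1)$-connected, $n$-parallelizable $(2n+1)$-manifolds group completes to an infinite loop space. General position takes the place of parametrized surgery and Lagrangian subspaces, and the argument works for every $n\geq 1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History and Motivation}
Tillmann discovered that the stable mapping class group of surfaces has the homology of an infinite loop space \cite{T97}. The analogous question in odd dimensions concerns the monoid
\[\M_{2n+1}=\coprod_W \BDiff^\partial(W)\]
under boundary connected sum, where $W$ ranges over the $(n-1)$-connected, $n$-parallelizable nullcobordisms of $S^{2n}$. Here \emph{$n$-parallelizable} means that the tangent bundle is trivial over an $n$-skeleton. In even dimensions Galatius and Randal-Williams identified the group completion of the corresponding monoid with the infinite loop space of a Thom spectrum \cite{GRW14}. Ebert's vanishing theorem \cite{E13} rules out the same answer in odd dimensions. Hebestreit and Perlmutter \cite{HP} nevertheless proved the following for $n\geq 4$, $n\neq 7$.

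\begin{mthm}
For every $n\geq 1$ the classifying space $B\M_{2n+1}$, and hence the group completion $\Omega B\M_{2n+1}$, is an infinite loop space.
\end{mthm}

Their proof introduces a cobordism category $\Cob^{\mathcal L}_{2n+1}$ of $2n$-manifolds with a Lagrangian in middle homology, and reduces its objects to spheres by parametrized surgery. This needs quadratic refinements of the intersection form, several models of the nerve, the embedding theorems of Haefliger and Hudson, and two versions of the Whitney trick. The purpose of this paper is to give a proof which needs none of these, because the objects are spheres from the start.

\subsection{Statement of results}
Put $d=2n+1$ and let $\theta\colon B\to BO(d)$ be the $n$-connected cover. Let $\Cob$ be the category of $d$-dimensional cobordisms with $\theta$-structure, and let $S$ be the sphere $S^{2n}$, structured as the outgoing boundary of a disc.

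\begin{ndefn}
An object of the topological category $\Sph$ is a finite set of disjoint embeddings $S\to\R^\infty$. A morphism is a $\theta$-cobordism between the images, each component of which is $(n-1)$-connected and has exactly one outgoing boundary sphere.
\end{ndefn}

Disjoint union makes $B\Sph$ an infinite loop space, and $\M_{2n+1}$ maps to the endomorphisms of $S$. So the Main Theorem follows from:

\begin{thmA}
For $n\geq1$ the map $B\M_{2n+1}\to B\Sph$ is a weak equivalence.
\end{thmA}

\begin{corB}
For the resulting structure, the scanning map $\Omega B\M_{2n+1}\to\Omega^\infty\MT\theta$ is an infinite loop map.
\end{corB}

The proof only ever stabilizes by $S^n\times S^{n+1}$, so it also applies to smaller monoids. Let $U_{g,1}$ be the complement of an open disc in $\#^g(S^n\times S^{n+1})$, and let $s\in\pi_0\M_{2n+1}$ be the class of $U_{1,1}$.

\begin{thmC}
Let $\W\subseteq\pi_0\M_{2n+1}$ be a submonoid containing $s$, and $\M_\W$ the union of the corresponding components. Then $B\M_\W$ is an infinite loop space. In particular $\hocolim_g\BDiff^\partial(U_{g,1})$ is homology equivalent to an infinite loop space.
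\end{thmC}

The last space is the subject of \cite{ER}. As explained there, it is not covered by the results of \cite{HP}.

\subsection{The method and its sources}
For a closed $2n$-manifold $P$ let $F(P)$ be the moduli space of $(n-1)$-connected cobordisms from $P$ to $S$. The monoid acts on it at the outgoing end. By Quillen's cofinality argument, Theorem A holds if the homotopy orbits are acyclic when $P$ is a union of spheres. We prove acyclicity whenever $P$ can be joined to $S$ by handles of a single index $j\leq n$, by downward induction on $j$. Since $2j<d$, general position lets us resolve $F(P)$ by parallel copies of these handles. The gaps between parallel $j$-handles are $(j+1)$-handles, which gives the inductive step. For $j=n$ we find a self-map of the orbit space which factors through an acyclic space and is a homology equivalence on each term of the resolution.

Both halves of this plan come from earlier work. Restricting the outgoing boundary of each component is Tillmann's idea \cite{T97}, and $\Sph$ is the category associated with an odd dimensional version of her surface operad \cite{T00}. Basterra, Bobkova, Ponto, Tillmann and Yeakel \cite{BBPTY} showed that such operads produce infinite loop spaces when capping off boundary spheres is stably a homology equivalence. They pointed out that this input was missing in odd dimensions. Our geometric argument is modelled on the proof of stable homological stability in dimension $2n$ by Galatius and Randal-Williams \cite{GRW17}, which was adapted to odd dimensional triads by Lobo Fernandes \cite{LF}. Resolving by parallel handles, composing a cobordism with its reflection, and inducting on the index are all taken from \cite{GRW17}. Our contribution is the observation that in dimension $2n+1$ this induction can be confined to a class of boundaries for which general position suffices, and that this class is large enough to give the Main Theorem.

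\subsection{Remarks}
Manifolds with nontrivial middle homology appear only in the terms of the resolution for $j=n$. We never need to know the homology of those terms, which is why no Lagrangians are required.

We neither use nor reprove the comparison of $\M_{2n+1}$ with $\Cob^{\mathcal L}_{2n+1}$ in \cite[Theorem A]{HP}. Granting it, the two infinite loop space structures agree for $n\geq4$, $n\neq7$, since the zero Lagrangian defines a functor $\Sph\to\Cob^{\mathcal L}_{2n+1}$ under $\M_{2n+1}$ which preserves disjoint unions.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects standard material. Section \ref{sec:deduction} states the one technical theorem and deduces the Main Theorem, Theorem A and Corollary B from it. Section \ref{sec:resolution} constructs the resolution. Section \ref{sec:proof} proves the technical theorem and Theorem C.

\section{Preliminaries on Moduli Spaces of Cobordisms}\label{sec:prelim}

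Homology has coefficients in an arbitrary field $\Bbbk$ unless stated otherwise. A space is \emph{acyclic} if it has the homology of a point over every field, or equivalently over $\mathbb Z$. For realizations of semi-simplicial spaces and their spectral sequences we refer to \cite{ERW}.

\subsection{Cobordism categories}
A \emph{$\theta$-structure} on a vector bundle of rank $d$ is a bundle map (a fibrewise isomorphism) to $\theta^*\gamma^d$. The homotopy groups of the fibre of $\theta$ vanish in degrees $\geq n$. For a bundle over a CW pair $(X,Y)$ we therefore have:
\begin{enumerate}
\item[($\theta$1)] Restriction of $\theta$-structures from $X$ to $Y$ is a Serre fibration.
\item[($\theta$2)] If $(X,Y)$ is $(n-1)$-connected, each fibre is empty or weakly contractible. If $(X,Y)$ is $n$-connected, no fibre is empty.
\end{enumerate}

We use the usual model of $\Cob$ \cite{GMTW,GRW14}. Objects are closed $2n$-manifolds $P\subset\R^\infty$ with a $\theta$-structure on $\epsilon^1\oplus TP$. Morphisms are cobordisms $W\subset[0,t]\times\R^\infty$ with a $\theta$-structure $\ell_W$, both cylindrical near the ends. A morphism space is thus the disjoint union, over diffeomorphism types $W$, of the homotopy orbits of $\mathrm{Diff}^\partial(W)$ acting on the $\theta$-structures fixed on $\partial W$. Embeddings into $\R^\infty$ are contractible choices, so we describe objects and morphisms as abstract manifolds, and we smooth corners without comment. A \emph{$\theta$-cylinder} is a cylinder with the product $\theta$-structure.

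Fix a hemisphere $D\subset S$. As in \cite[Section 2]{GRW14}, let $\Cob_D$ be the subcategory whose objects meet a fixed half-space exactly in $D$, and whose morphisms meet it exactly in the $\theta$-cylinder $[0,t]\times D$. We call this cylinder the \emph{strip}, and write $W^\circ$ for the closure of its complement in $W$.

\begin{defn}
For an object $P$ of $\Cob_D$, let $F(P)\subseteq\Cob_D(P,S)$ be the space of those $W$ which are $(n-1)$-connected. The monoid $\M=F(S)$ acts on $F(P)$ by postcomposition. We write $N^*$ for precomposition with a morphism $N$; it commutes strictly with the action.
\end{defn}

\begin{Observation}\label{obs:conn}
Attaching handles of index $\geq n$ to an $(n-1)$-connected manifold leaves it $(n-1)$-connected. Attaching handles of index $\geq n+1$ to any manifold does not change $\pi_i$ for $i\leq n-1$. In particular $W$ is $(n-1)$-connected if and only if $W^\circ$ is, since the strip is a $2n$-handle.
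\end{Observation}

For $W\in\M$ the manifold $W^\circ$ is a nullcobordism of $S^{2n}$, and composition corresponds to boundary connected sum. By ($\theta$2), the space of $\theta$-structures on an $(n-1)$-connected nullcobordism which are standard on the boundary is weakly contractible if the manifold is $n$-parallelizable, and empty otherwise. (For existence, choose a framing of an $n$-skeleton giving the correct structure at one boundary point. Then apply ($\theta$2) to extend it, and again to the pair $(S^{2n},\mathrm{pt})$.) Hence $\M$ is a model for $\M_{2n+1}$. Like any monoid formed by boundary connected sum in dimension at least $2$, it is homotopy commutative.

\subsection{Homotopy orbits}
For an $\M$-space $X$ on which the cylinder acts by a map homotopic to the identity, let $X_{h\M}$ be the realization of the bar construction $[p]\mapsto\M^p\times X$.

\begin{lemma}\label{lem:orbits}
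The space $\M_{h\M}$ is acyclic. If an equivariant map $f\colon X\to X$ induces multiplication by some $z\in\pi_0\M$ on homology, then $f_{h\M}$ is a homology equivalence.
\end{lemma}

\begin{proof}
The skeletal filtration gives a natural spectral sequence
\[\Tor^{H_*(\M)}(\Bbbk,H_*(X))\Longrightarrow H_*(X_{h\M}),\]
and the first claim follows. As $z$ is central in $H_*(\M)$, it induces the same map on $\Tor$ through either variable. It acts on $\Bbbk$ as the identity, so $f$ induces the identity on the second page.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $P$ be a connected object of $\Cob_D$. Let $G\colon P\to P$ be obtained from the $\theta$-cylinder by replacing $r$ disjoint interior discs, away from the strip, by copies of $U_{1,1}$. Then $G^*\colon F(P)\to F(P)$ is homotopic to the action of $s^r$.
\end{lemma}

\begin{proof}
Passing from $W$ to $W^\circ$ identifies $F(P)$ with the moduli space of $(n-1)$-connected $\theta$-manifolds with fixed boundary $P\#S$. Up to homotopy, both maps attach an external collar in which $r$ discs have been replaced by $U_{1,1}$. For $G^*$ the discs lie over $P\setminus D$, and for $s^r$ they lie over $S\setminus D$. The collar is connected, so an isotopy moves the first set of discs to the second. By ($\theta$1) the structures on the copies of $U_{1,1}$ can be carried along. This path of modified collars gives the homotopy.
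\end{proof}

\subsection{Flag complexes}
An augmented semi-simplicial space $X_\bullet\to X_{-1}$ is a \emph{topological flag complex} if $X_p$ is an open subspace of the $(p+1)$-fold fibre product of $X_0$ over $X_{-1}$, and consists of the tuples with $(v_a,v_b)\in X_1$ for all $a<b$. We use the following special case of \cite[Theorem 6.2]{GRW14}, a statement of general topology.

\begin{theorem}\label{thm:flag}
Let $X_\bullet\to X_{-1}$ be a topological flag complex for which $X_0\to X_{-1}$ is a surjective Serre fibration. Suppose that for any $v_1,\dots,v_m$ in one fibre there is a $v$ in that fibre with $(v_a,v)\in X_1$ for all $a$. Then $|X_\bullet|\to X_{-1}$ is a weak equivalence.
\end{theorem}

\section{The Cobordism Category of Spheres}\label{sec:deduction}

\subsection{The technical theorem}
We say that a morphism $M\colon P\to Q$ of $\Cob_D$ \emph{has index $j$} if it is obtained from a collar $[0,1]\times P$ by attaching finitely many disjoint $j$-handles (possibly none) away from the strip $[0,1]\times D$.

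\begin{theorem}\label{thm:acyclic}
If $P$ admits a morphism $M\colon P\to S$ of index $j$ with $1\leq j\leq n$, then $F(P)_{h\M}$ is acyclic.
\end{theorem}

We assume this for the rest of the section.

\subsection{The infinite loop space structure}\label{sub:gamma}
The morphisms of $\Sph$ are closed under composition, because each component of a composite is a tree of $(n-1)$-connected manifolds glued along copies of $S^{2n}$. As for $\Cob$, the source--target map is a fibration by isotopy extension, and cylinders are identities up to homotopy. We may therefore regard $\Sph$ as an $\infty$-category with the same morphism spaces and classifying space.

Disjoint union is encoded as in \cite{N17}. Let $\Sph(m)$ be the variant of $\Sph$ in which all manifolds carry a locally constant label in $\{1,\dots,m\}$. Based maps of finite sets act by relabelling, and by discarding the components sent to the base point. Separating the labels gives a functor $\Sph(m)\to\Sph^m$. It is a weak equivalence on objects and on morphisms, since disjoint embeddings into $\R^\infty$ and a common length are contractible choices. Classifying spaces of $\infty$-categories preserve products, so $m\mapsto B\Sph(m)$ is a special $\Gamma$-space. The space $B\Sph$ is connected, as a union of discs is a morphism from $\emptyset$ to any given object. By Segal's theorem \cite{S74} it is an infinite loop space.

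\subsection{Deduction of the main results}
\begin{proof}[Proof of Theorem A and the Main Theorem]
Let $Q$ be a union of $k\geq0$ copies of $S$, and consider $S\sqcup Q$ with $D$ in the first summand. Deleting $k$ open discs from the cylinder on $S$ gives a morphism $S\sqcup Q\to S$ of index $1$. So $F(S\sqcup Q)_{h\M}$ is acyclic by Theorem \ref{thm:acyclic}.

Capping off the first incoming sphere with a disc defines an equivariant map
\[F(S\sqcup Q)\longrightarrow\Sph(Q,S).\]
The cap and the strip together form a $d$-disc, attached to $W^\circ$ along a disc in its boundary. Up to diffeomorphism this only adds a collar, so the map is a weak equivalence. Hence $\Sph(Q,S)_{h\M}$ is acyclic for every object $Q$ of $\Sph$.

Now argue as for Quillen's Theorem A (see \cite[Section 4]{ERW} for topological categories). The homotopy colimit of the representable functor $\Sph(-,S)$ is contractible, and homotopy colimits commute. This identifies $B\M\to B\Sph$ with
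\[\hocolim_{Q\in\Sph^{\mathrm{op}}}\ \Sph(Q,S)_{h\M}\longrightarrow\hocolim_{Q\in\Sph^{\mathrm{op}}}\ *.\]
Since the terms on the left are acyclic, this map is a homology isomorphism for every local coefficient system on the target. Such a map is surjective on $\pi_1$ with perfect kernel, and is a weak equivalence if the kernel vanishes. The kernel does vanish, because $\pi_1B\M$ is the group completion of the commutative monoid $\pi_0\M$. This proves Theorem A, and Section \ref{sub:gamma} gives the Main Theorem.
\end{proof}

\begin{proof}[Proof of Corollary B]
The scanning map is the composite
\[\Omega B\M\longrightarrow\Omega B\Sph\longrightarrow\Omega B\Cob\simeq\Omega^\infty\MT\theta.\]
The second arrow comes from a map of $\Gamma$-spaces. The equivalence is that of \cite{GMTW}, which is one of infinite loop spaces by \cite{N17}.
\end{proof}

\section{A Resolution by Parallel Handles}\label{sec:resolution}

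Fix a morphism $M\colon P\to S$ of index $j$, with $1\leq j\leq n$. We single out one coordinate of the cocores and write
\[M=([0,1]\times P)\ \cup\ \big(\Lambda\times D^j\times[0,1]\times D^{2n-j}\big).\]
Here $\Lambda$ is a finite set, and the handles are attached along $\Lambda\times S^{j-1}\times[0,1]\times D^{2n-j}\subset P\setminus D$. We may assume that the collar is a $\theta$-cylinder.

\subsection{Slicing the handles}
Choose disjoint closed intervals $J_0<J_1<J_2<\cdots$ in $(0,1)$. The \emph{$i$-th slice} is the union of $j$-handles $\Lambda\times D^j\times J_i\times D^{2n-j}$. Let $A_i\subset P$ be its attaching region. Let $C_i\subset M$ be the union of its cores, extended through the collar so that $\partial C_i\subset\{0\}\times P$.

For a finite nonempty set $I$ of indices, the collar together with the slices indexed by $I$ forms a morphism $M_I\colon P\to P_I$ of index $j$. It is a $\theta$-cylinder away from $\bigcup_{i\in I}A_i$.

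\begin{lemma}\label{lem:slice}
Up to homotopy $M=M_I'\circ M_I$, where $M_I'\colon P_I\to S$ has index $j+1$. If $I$ has one element, then $M'_I$ has no handles.
\end{lemma}

\begin{proof}
We recover $M$ from $M_I$ by attaching the disjoint pieces $\{\lambda\}\times D^j\times J\times D^{2n-j}$, where $\lambda\in\Lambda$ and $J$ is the closure of a component of $[0,1]\setminus\bigcup_{i\in I}J_i$. If $J$ lies between two of these intervals, the piece is attached along $\partial(D^j\times J)\times D^{2n-j}$, so it is a $(j+1)$-handle. If $J=[0,a]$ or $J=[a,1]$, it is attached along the $2n$-disc
\begin{equation}\label{eq:disc}
\{\lambda\}\times\big(S^{j-1}\times J\ \cup\ D^j\times\{a\}\big)\times D^{2n-j}\ \subset\ P_I,
\end{equation}
and can be absorbed into a collar.
\end{proof}

\subsection{The semi-simplicial space}
The slice with index $0$ is reserved for Section \ref{sub:middle}. The resolution uses the others.

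\begin{defn}\label{def:core}
Let $W\in F(P)$ and $i\geq1$. A \emph{core of colour $i$} in $W$ consists of:
\begin{enumerate}
\item[(i)] an embedding $e\colon C_i\to W$ which avoids the strip, sends interior to interior, and near $\partial C_i$ is the inclusion of the cylinder on $\partial C_i$ into the collar of $P$;
\item[(ii)] a bundle map $\hat e\colon TM|_{C_i}\to TW$ which extends the derivative of $e$ and is the identity over $\partial C_i$;
\item[(iii)] a path $\gamma$ of $\theta$-structures on $TM|_{C_i}$ from $\ell_W\circ\hat e$ to $\ell_M$, constant over $\partial C_i$.
\end{enumerate}
For a finite nonempty set $I$ of positive integers, let $F_I$ be the space of $W\in F(P)$ equipped with one core of each colour in $I$, the images being pairwise disjoint. It is topologized like $F(P)$, using the $C^\infty$-topology on embeddings. Set
\[F_p=\coprod_{(i_0,\dots,i_p)}F_{\{i_0,\dots,i_p\}},\]
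where the union is over tuples of distinct positive integers. Forgetting cores makes $F_\bullet\to F(P)$ an augmented semi-simplicial $\M$-space.
\end{defn}

The map $F_I\to F(P)$ is a Serre fibration: along a homotopy, trivialize the underlying bundle of manifolds, keep $e$ and $\hat e$ fixed, and prolong $\gamma$.

\begin{lemma}\label{lem:terms}
The equivariant map $g_I\colon F(P_I)\to F_I$, which sends $W'$ to $W'\circ M_I$ with the cores $C_i\subset M_I$ and constant paths, is a weak equivalence.
\end{lemma}

\begin{proof}
The manifold $W'\circ M_I$ arises from $W'$ by attaching handles of index $d-j\geq n+1$. By Observation \ref{obs:conn}, one is $(n-1)$-connected if and only if the other is. By isotopy extension and ($\theta$1), the homotopy fibre of $M_I^*\colon F(P_I)\to F(P)$ over $W$ is therefore the space of pairs consisting of an embedding $f\colon M_I\to W$ missing the outgoing boundary, and a path from $f^*\ell_W$ to $\ell_{M_I}$, both standard near $P$ and along the strip.

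Now $M_I$ is the union of a collar and a tubular neighbourhood of the $C_i$, $i\in I$. Tubular neighbourhoods with a given derivative along the zero section form a contractible space. So restricting the derivative of $f$ and the path to the $C_i$ is a weak equivalence to the fibre of $F_I\to F(P)$. This is the map induced by $g_I$ on homotopy fibres.
\end{proof}

\begin{proposition}\label{prop:resolution}
The map $|F_\bullet|\to F(P)$ is a weak equivalence. Hence so is
\[\big|[p]\mapsto (F_p)_{h\M}\big|\longrightarrow F(P)_{h\M}.\]
\end{proposition}

\begin{proof}
Disjointness of compact sets is an open condition which is checked on pairs, so $F_\bullet$ is a topological flag complex. By Theorem \ref{thm:flag} it suffices, given $W$ and finitely many cores in it (possibly none), to find a core of a new colour $i$ disjoint from all of them.

The manifold $C_i$ is a union of $j$-discs, and $W^\circ$ is $(j-1)$-connected. So the prescribed map near $\partial C_i$ extends to a map $e\colon C_i\to W^\circ$. As $2j<d$, we may take $e$ to be an embedding as in (i) which misses the given cores, by general position.

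The two maps $C_i\to B$ underlying $\ell_M$ and $\ell_W\circ e$ agree on $\partial C_i$. They are homotopic relative to $\partial C_i$, because $B$ is $j$-connected. Covering this homotopy deforms $\ell_M$ into a bundle map of the form $\ell_W\circ\hat e$, where $\hat e\colon TM|_{C_i}\to TW$ covers $e$ and is the identity over $\partial C_i$. This also provides $\gamma$.

It remains to make $\hat e|_{TC_i}$ equal to the derivative of $e$. These are two sections, equal over $\partial C_i$, of a bundle whose fibre is the Stiefel manifold of $j$-frames in $\R^d$. That fibre is $(d-j-1)$-connected and $d-j-1\geq j$, so the sections are homotopic relative to $\partial C_i$. Extend this homotopy to one of $\hat e$, and prolong $\gamma$ accordingly.
\end{proof}

\section{Acyclicity of the Orbit Spaces}\label{sec:proof}

We prove Theorem \ref{thm:acyclic} by downward induction on $j$, keeping the notation of Section \ref{sec:resolution}.

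\subsection{Handles in the middle dimension}\label{sub:middle}
\begin{proof}[Proof of Theorem \ref{thm:acyclic} for $j=n$]
\textit{Step 1: A self-map factoring through an acyclic space.}
Write $N\colon P\to P_0$ for $M_{\{0\}}$, and let $\bar N\colon P_0\to P$ be its reflection. Give $\bar N$ the required $\theta$-structures at both ends, and the product structure on the cylinder over the complement of $A_0$. What remains of $\bar N$ is a union of open $d$-cells, so the structure extends by ($\theta$2). Put
\[E=\bar N\circ N\colon P\longrightarrow P.\]
Precomposition with $\bar N$ attaches $n$-handles, and precomposition with $N$ attaches $(n+1)$-handles. By Observation \ref{obs:conn} we obtain a factorization
\begin{equation}\label{eq:factor}
E^*\colon F(P)\xrightarrow{\ \bar N^*\ }F(P_0)\xrightarrow{\ N^*\ }F(P).
\end{equation}
The morphism $M'_{\{0\}}\colon P_0\to S$ has no handles by Lemma \ref{lem:slice}, so it induces an equivariant weak equivalence $\M\to F(P_0)$. Thus $F(P_0)_{h\M}$ is acyclic by Lemma \ref{lem:orbits}. It now suffices to show that $E^*$ induces a homology equivalence of $F(P)_{h\M}$.

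\textit{Step 2: Lifting it to the resolution.}
Since $j=n$, the paths $\gamma$ in Definition \ref{def:core} are contractible choices by ($\theta$2), and we omit them from now on. The cobordism $E$ is a $\theta$-cylinder away from $A_0$, and in particular near $\partial C_i$ for each $i\geq1$. So a core in $W$ extends by a cylinder to a core in $W\circ E$, which we reparametrize by stretching the collar of $C_i$. This lifts $E^*$ to an equivariant semi-simplicial self-map of $F_\bullet$ preserving each $F_I$.

Let $I$ be a finite nonempty set of positive integers. Then $A_0$ is also a subset of $P_I$. Let $E_I\colon P_I\to P_I$ agree with $E$ over $A_0$ and with the $\theta$-cylinder elsewhere. The non-cylindrical parts of $E$ and $M_I$ lie over disjoint subsets of $P$. Sliding them past each other gives a path from $M_I\circ E$ to $E_I\circ M_I$, along which the cylinders added to the cores shrink to length zero. Hence
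\begin{equation}\label{eq:interchange}
E^*\circ g_I\ \simeq\ g_I\circ E_I^*\colon\ F(P_I)\longrightarrow F_I.
\end{equation}

\textit{Step 3: Its effect on each term.}
An $n$-handle and its reflection together form $D^n\times S^{n+1}$. So $E_I$ arises from the $\theta$-cylinder on $P_I$ by surgery along
\[[\tfrac13,\tfrac23]\times A_0\ \cong\ \Lambda\times S^{n-1}\times D^{n+2}.\]
The interval $J_0$ precedes all $J_i$ with $i\in I$. Each component of $A_0$ is therefore a standardly embedded $S^{n-1}\times D^{n+1}$ in one of the disjoint discs \eqref{eq:disc} with $J=[0,a]$. Surgery on a standard $(n-1)$-sphere in a $d$-disc replaces the disc by $U_{1,1}$. Moreover $P_I$ is connected, since by Lemma \ref{lem:slice} it arises from $S$ by surgeries on spheres of codimension $n+1\geq2$. Lemma \ref{lem:slide} now shows that $E_I^*$ is homotopic to the action of $s^{|\Lambda|}$.

By \eqref{eq:interchange} and Lemma \ref{lem:terms}, the map $E^*$ induces multiplication by $s^{|\Lambda|}$ on $H_*(F_I)$. By Lemma \ref{lem:orbits} it induces a homology equivalence of $(F_I)_{h\M}$, and hence of every $(F_p)_{h\M}$. By Proposition \ref{prop:resolution} it induces a homology equivalence of $F(P)_{h\M}$, as required.
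\end{proof}

\subsection{Handles below the middle dimension}
\begin{proof}[Proof of Theorem \ref{thm:acyclic} for $j<n$]
By Lemma \ref{lem:slice} each $P_I$ admits a morphism to $S$ of index $j+1$. So $(F_I)_{h\M}\simeq F(P_I)_{h\M}$ is acyclic, by Lemma \ref{lem:terms} and the inductive hypothesis. Collapse each of these spaces to a point. By Proposition \ref{prop:resolution}, $F(P)_{h\M}$ then has the homology of the semi-simplicial set of tuples $(i_0,\dots,i_p)$ of distinct positive integers. This is contractible, because any finite subcomplex is coned off by appending an integer which does not occur in it.
\end{proof}

This completes the proofs of Theorem \ref{thm:acyclic}, Theorem A and the Main Theorem.

\subsection{Smaller monoids}
\begin{proof}[Proof of Theorem C]
We restrict the preceding argument to suitable path components. Let $M\colon P\to S$ have index $j$ with $1\leq j\leq n$. Suppose given $K\colon S\to P$ in $\Cob_D$ such that $M\circ K$ is homotopic to the cylinder, and put
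\[F^K(P)=\{W\in F(P)\mid W\circ K\in\M_\W\}.\]
We claim that $F^K(P)_{h\M_\W}$ is acyclic.

The morphism $K_I=M_I\circ K$ satisfies the same hypothesis with respect to $M'_I$. Restricted to $F^K(P)$, the resolution has terms $F^{K_I}(P_I)$, so the inductive step is unchanged. For $j=n$, Step 3 shows that $E^*$ acts as $s^{|\Lambda|}$ on $\pi_0F_{\{1\}}$, and hence on its quotient $\pi_0F(P)$. As $s\in\W$, it preserves $F^K(P)$. Since $\bar N\circ K_{\{0\}}=E\circ K$, the factorization \eqref{eq:factor} restricts to one through $F^{K_{\{0\}}}(P_0)\simeq\M_\W$. Lemma \ref{lem:orbits} holds for $\M_\W$ with the same proof, and the claim follows.

By the disc theorem we may regard $\W$ as a set of oriented diffeomorphism classes of closed manifolds, closed under connected sum. Let $\Sph_\W\subseteq\Sph$ consist of the morphisms whose components lie in $\W$ once their parametrized boundary spheres are capped off. This is a subcategory, and Section \ref{sub:gamma} shows that $B\Sph_\W$ is an infinite loop space. For $P=S\sqcup Q$, take $K$ to be the union of the cylinder on $S$ and discs bounding $Q$. Then $F^K(P)\simeq\Sph_\W(Q,S)$, and the proof of Theorem A gives $B\M_\W\simeq B\Sph_\W$.

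The last assertion follows by taking $\W=\{s^g\mid g\geq0\}$ and applying the group completion theorem \cite{MS76}.
\end{proof}

\end{document}
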